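\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\gT}{g_{\mathrm T}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Minimality of the Skyrmion under large perturbations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Skyrmion is the unique minimizer of the Skyrme energy among all maps of degree one that agree with it on a single sphere. We also show that no map of nonzero degree has less than $93\%$ of its energy. Neither result assumes symmetry or smallness. The conjecture that the Skyrmion is the global minimizer remains open.
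\end{abstract}

\maketitle

\section{Introduction}

\noindent Skyrme \cite{Sky61} described baryons by maps $u:\R^3\to\S^3\subset\R^4$ of nonzero degree that minimize the energy
\[
E(u)=\int_{\R^3}W,\qquad W=\sum_i|\partial_iu|^2+\sum_{i<k}|\partial_iu\wedge\partial_ku|^2 .
\]
We work in the class $\mc X$ of maps $u\in H^1_{\mathrm{loc}}(\R^3,\S^3)$ with $E(u)<\infty$ and $u+(1,0,0,0)\in L^6$. The degree
\[
\deg u=\frac1{2\pi^2}\int_{\R^3}b,\qquad b=\det(u,\partial_1u,\partial_2u,\partial_3u),
\]
is an integer on $\mc X$ \cite{EstMul92}. The pointwise inequality $W\ge6|b|$ gives Faddeev's bound $E(u)\ge12\pi^2|\deg u|$ \cite{Fad76}.

The candidate for the ground state in degree one is the \emph{Skyrmion}
\[
U(x)=\Big(\cos F_0(r),\ \sin F_0(r)\,\frac xr\Big),\qquad r=|x|.
\]
Its profile $F_0$ is the unique solution of
\begin{equation}\label{eq:ode}
\big[(r^2+2\sin^2F)F'\big]'=\sin(2F)\Big[1+F'^2+\frac{\sin^2F}{r^2}\Big]
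\end{equation}
with $F(0)=0$ and $F(\infty)=\pi$. It is smooth and increasing, and it minimizes the energy among co-rotational maps of degree one \cite{KapLad83,McLTro91}.

\subsection{Minimality of the Skyrmion}
Creek, Donninger, Schlag and Snelson \cite{CDSS17} proved that $U$ is linearly stable under co-rotational perturbations. Jeong \cite{Jeo26} has since shown that every co-rotational solution of finite energy and degree one scatters to $U$. The physical interpretation of $U$ rests on a further claim, namely that no map of degree one, symmetric or not, has lower energy. This is a long-standing conjecture, see \cite{ManSut04}.

We do not prove the conjecture. We prove it for all competitors that agree with $U$ on one sphere, and we prove it for arbitrary competitors up to a small explicit error. Throughout,
\[
R:=\tfrac54 .
\]
The ball $B_R$ carries a little more than three quarters of the degree of $U$.

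\begin{theorem}\label{thm:sphere}
Let $u\in\mc X$ have degree one and suppose that $u=U$ on $\partial B_R$ in the sense of traces. Then $E(u)\ge E(U)$, with equality only if $u=U$.
\end{theorem}

The map $u$ is arbitrary on both sides of the sphere. It may be discontinuous, reverse orientation, or contain additional solitons and anti-solitons.

\begin{theorem}\label{thm:all}
Every $u\in\mc X$ of nonzero degree satisfies
\[
E(u)>E(U)-8 .
\]
In particular, $E(u)>0.93\,E(U)$.
\end{theorem}

For orientation, the numerical value of $E(U)$ is about $1.232\cdot12\pi^2\approx146$ \cite{ManSut04}. Theorem \ref{thm:all} therefore closes about $70\%$ of the gap between Faddeev's bound and the conjectured minimum. This numerical value is not used in the proofs.

\subsection{Related work}
Minimizers of degree one exist \cite{Est86,LinYan04}, but their symmetry is unknown. For large degree the co-rotational maps are far from minimizing \cite{EstLio88}. Faddeev's bound has been improved for models with a potential term \cite{Har14,AdaWer14} and within the rational map ansatz \cite{HMS98}. We are not aware of an explicit improvement in the literature for arbitrary maps in the original model. Global minimality of symmetric solitons was recently established for planar magnetic skyrmions \cite{DMSS26,Dua26,Li26}, and for the Hopf map in the Faddeev--Skyrme model on $\S^3$ at large coupling \cite{GLZ}.

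Several of our tools are borrowed. Inequality \eqref{eq:pw} is the analogue, on arbitrary level surfaces, of the one behind the rational map ansatz \cite{HMS98}. We combine the coarea formula with the isoperimetric inequality as in Schwarz symmetrization \cite{Tal76}. Sivaloganathan and Spector used isoperimetric symmetrization for polyconvex energies in \cite{SivSpe10}, and expansion in minors to prove absolute minimality in \cite{SivSpe18}. Convexity in logarithmic variables appears in the co-rotational uniqueness proof of \cite{Jeo26}.

\subsection{Outline of the proof}
The core and the tail of the Skyrmion require different arguments.
\begin{itemize}
\item We slice a competitor along the level surfaces of its distance to the vacuum. Each surface satisfies an isoperimetric inequality and a topological one.
\item We derive bounds on $F_0$. The essential one is $\max\{1,a^2\}<F_0'^2<1+a^2$ on $(0,R]$, where $a=\sin F_0/r$.
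\item Under this condition the energy of each slice is bounded below by an expression that is linear in the logarithm of a volume ratio. After Jensen's inequality these expressions add up to a total derivative. This gives a sharp inequality for the core of an arbitrary map.
\item Outside $B_R$ we expand the energy exactly around $U$ and discard a square. What remains is a magnetic Schr\"odinger form, which is positive by a Hardy inequality.
\item Theorem \ref{thm:sphere} combines the last two steps. For Theorem \ref{thm:all} we use instead a non-sharp slicing estimate in the tail.
\end{itemize}
The only computer-assisted input is the enclosure of $F_0$ from \cite{CDSS17}, stated in Section \ref{sec:bounds}. The remaining arithmetic can be checked with a pocket calculator.

\subsection{Notation}
We write $E(u;A)=\int_AW$ and abbreviate
\[
s=\sin F_0,\quad c=\cos F_0,\quad g=F_0',\quad a=\frac sr,\quad D=1+a^2-g^2,
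\]
\[
\Pi=(r^2+2s^2)g,\qquad \mu=g^2(1+2a^2)-2a^2-a^4 .
\]
We also set
\[
t=\pi-F_0(R),\qquad P=R^3\mu(R),\qquad S(\tau)=\int_0^\tau\sin^2\tau'\,\d\tau' .
\]

\section{Preliminary reductions}\label{sec:prelim}

\noindent Let $u\in\mc X$ have nonzero degree. Let $f\in[0,\pi]$ be the spherical distance from $u$ to the vacuum $(-1,0,0,0)$, and put $p=|\nabla f|$. Then $f\in L^6$ and $p\in L^2$. For the Skyrmion, $f=\pi-F_0$.

At a point where $p>0$, rotate the coordinates so that $\nabla f=pe_1$. Then $\partial_2u$ and $\partial_3u$ are tangent to the latitude sphere through $u$. The vector $\partial_1u$ is the sum of a normal part of length $p$ and a tangential part $\zeta$. With $j=|\partial_2u\wedge\partial_3u|$ we have $|b|=pj$ and $|\partial_2u|^2+|\partial_3u|^2\ge2j$. Hence
\begin{equation}\label{eq:pw}
W\ge p^2+2j(1+p^2)+j^2+|\zeta|^2 .
\end{equation}
On $\{p=0\}$ we have $b=0$ almost everywhere.

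We take the precise representative of $f$, for which the coarea formula holds \cite{MSZ03}, and set $\Sigma_\tau=f^{-1}(\tau)$. Define $\varrho$, $m$ and $e$ by
\[
\frac{4\pi}3\varrho(\tau)^3=|\{f>\tau\}|,\qquad
m(\tau)=\frac1{4\pi}\int_{\Sigma_\tau}\frac1p,\qquad
e(\tau)=\frac1{4\pi}\int_{\Sigma_\tau}\frac Wp .
\]
For $0\le\tau_1<\tau_2\le\pi$, the coarea formula gives
\begin{equation}\label{eq:coarea}
E(u;\{\tau_1<f\le\tau_2\})\ge4\pi\int_{\tau_1}^{\tau_2}e,\qquad
\varrho(\tau_1)^3\ge\varrho(\tau_2)^3+3\int_{\tau_1}^{\tau_2}m .
\end{equation}

\begin{lemma}\label{lem:slice}
For almost every $\tau\in(0,\pi)$ we have $0<m(\tau)<\infty$ and
\begin{equation}\label{eq:slice}
\int_{\Sigma_\tau}j\ge4\pi\sin^2\tau,\qquad
|\Sigma_\tau|\ge4\pi\varrho(\tau)^2,\qquad
\int_{\Sigma_\tau}p\ge4\pi\frac{\varrho(\tau)^4}{m(\tau)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C^\infty(\S^3)$ have mean zero and write $\chi\,\mathrm{vol}=\d\beta$. The forms $\d u^i\wedge\d u^k$ are closed and belong to $L^2$. The product rule therefore gives $\d(u^*\beta)=\chi(u)b\,\d x$ in distributions. Since $u^*\beta$ and $b$ are integrable, a cutoff argument shows that $\int\chi(u)b=0$.

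Thus $u$ pushes $b\,\d x$ forward to $\deg u$ times the volume measure. It follows that
\[
\int\psi(f)\,pj\ge4\pi\int_0^\pi\psi(\tau)\sin^2\tau\,\d\tau\qquad\text{for all }\psi\ge0,
\]
and the coarea formula yields the first inequality. In particular $m>0$, while $m<\infty$ follows from \eqref{eq:coarea}. The second inequality is the isoperimetric inequality, and the third follows from it by Cauchy--Schwarz.
\end{proof}

\section{Rigorous bounds on the Skyrmion}\label{sec:bounds}

\subsection{Identities and initial bounds}
Eq.~\eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:system}
ra'=cg-a,\qquad r(1+2a^2)g'=-2g+2acD .
\end{equation}
Differentiation gives
\begin{gather}
\Pi'=\Big(g+\frac{1+a^2}g\Big)(s^2)',\label{eq:Pi}\\
r\mu'=-4(1+a^2)(g^2-a^2),\qquad (r^4\mu)'=4rs^2(g^2-1).\label{eq:mu}
\end{gather}

We use the following result from \cite[Proposition 3.7 and Corollary 6.2]{CDSS17}. There is an explicit polynomial $\gT$, with $0.56\le\gT\le1.04$ on $[-1,1]$, such that
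\begin{equation}\label{eq:G}
\tan\frac{F_0(r)}2=r(1+r)\,G\Big(\frac{r-1}{r+1}\Big),\qquad
|G-\gT|\le\frac1{150},\quad|G'-\gT'|\le\frac1{150}.
\end{equation}
In particular, $0.55\le G\le1.05$ and $g(0)=2G(-1)\le2.1$. In terms of the coefficients $c_2,\dots,c_{43}$ tabulated in \cite{CDSS17},
\begin{align*}
\gT(0)&=\sum_{n\text{ even}}\big((-1)^{n/2}+2n^2-1\big)c_n=0.59430\ldots,\\
\gT'(0)&=\sum_{n\text{ odd}}\big((-1)^{(n-1)/2}n-2n^2+1\big)c_n=-0.17487\ldots.
\end{align*}
Hence $G(0)\in[0.5876,0.601]$ and $G'(0)\in[-0.1816,-0.1682]$. We have
\[
\tan\frac{F_0(1)}2=2G(0),\qquad g(1)=\frac{2(3G(0)+G'(0))}{1+4G(0)^2},
\]
and the last expression decreases in $G(0)$ on this range. Therefore, at $r=1$,
\begin{equation}\label{eq:data}
\begin{gathered}
1.3878\le\pi-F_0\le1.4101,\qquad0.9668\le s^2\le0.9744,\\
1.3264\le g\le1.3394,\qquad3.89\le\Pi\le3.95,\qquad2.28\le\mu\le2.4 .
\end{gathered}
\end{equation}

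\subsection{Bounds in the core}

\begin{proposition}\label{prop:profile}
We have $g>1$ on $[0,R]$ and $a^2<g^2<1+a^2$ on $(0,R]$. Furthermore,
\[
1.164\le t^2\le1.25,\qquad1.82\le P\le2.37,\qquad \Pi(R)-2s(R)^2\le1.97 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: $g>a$ on $(0,1]$.}
By \eqref{eq:G}, $2/a=1/H+r^2H$ with $H=(1+r)G$. This is convex in $H$. For $G=0.55$ and for $G=1.05$ it is convex in $r$. Evaluating at the four corners gives $2/a<2.6$, so $2a^2>1$ on $[0,1]$.

By \eqref{eq:system}, the function $Y=g-a$ satisfies
\[
rY'+kY=a(1-c)\frac{2a^2-1}{2a^2+1},\qquad k=c+\frac{2+2ac(g+a)}{1+2a^2}.
\]
The right-hand side is positive. Since $k(0)=3$, there is a positive integrating factor that vanishes at $r=0$. Hence $Y>0$.

\emph{Step 2: the equator.}
Let $r_e<1$ be the point where $F_0=\pi/2$. On $[r_e,1]$ the function $\Pi$ decreases, so $g\ge3.89/3>1.296$. By \eqref{eq:data} this gives $r_e>0.858$, and hence $a^2<1.36$ on this interval.

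Now move from $r=1$ towards $r_e$. As long as $\Pi\le4.2$ we have $g<1.574$ and thus $g+(1+a^2)/g<3.12$. Integrating \eqref{eq:Pi} gives
\[
\Pi\le3.95+3.12\cdot0.0332<4.056 .
\]
So these bounds hold on all of $[r_e,1]$. They also imply $r_e<0.898$.

On $(0,r_e]$ we have $c\ge0$ and $D<1$, so $g'<0$ by \eqref{eq:system} and Step 1. Thus $s$ is concave there, $a$ decreases, and $a^2\ge r_e^{-2}>1.24$. In particular, $g>1$ on $[0,1]$. The factor in \eqref{eq:Pi} is at least $2\sqrt{1+a^2}$, and therefore
\begin{equation}\label{eq:Piupper}
\Pi\le4.056-2.99\,c^2\quad\text{on }(0,r_e],\qquad\Pi\le4.056-2c^2\quad\text{on }[r_e,1].
\end{equation}

\emph{Step 3: $D>0$.}
We have $D(0)=1$. Suppose that $D$ has a first zero, and put $z=a^2$ at that point. There $g^2=1+z$ and $D'\le0$. By \eqref{eq:system} this means
\begin{equation}\label{eq:cross}
\Pi=s^2\phi(z),\qquad c\le\gamma(z),
\end{equation}
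where
\[
\phi(z)=\Big(2+\frac1z\Big)\sqrt{1+z},\qquad\gamma(z)=\frac{z-1-(1+2z)^{-1}}{\sqrt{z(1+z)}} .
\]
The function $\gamma$ is increasing. The function $\phi$ exceeds $4.19$ everywhere and is increasing for $z\ge2$.

On $[r_e,1]$ we have $c^2\le0.0332$, so \eqref{eq:Piupper} gives $\Pi<4.19\,s^2$. The zero cannot lie there.

If it lies in $(0,r_e]$, then $c\ge0$, and \eqref{eq:Piupper} and \eqref{eq:cross} give
\[
1-\frac{1.066}{\phi(z)-2.99}\le c^2\le\gamma(z)^2 .
\]
We apply this four times. Each row below uses the conclusion of the previous one.
\[
\begin{array}{c|c|c|c}
\phi(z)>&c^2>&\text{comparison}&\text{conclusion}\\\hline
4.19&0.111&\gamma(2)^2<0.107&z>2\\
4.33&0.204&\gamma(5/2)^2<0.2032&z>5/2\\
4.489&0.288&\gamma(3)^2<0.2875&z>3\\
4.666&0.363&\gamma(7/2)^2<0.359&z>7/2
\end{array}
\]
This contradicts $z=g^2-1\le2.1^2-1$.

If the zero lies in $[1,\infty)$, then $z<1$ and $c^2\le1-z$. So \eqref{eq:cross} implies
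\[
1-z+(1+2z)^{-1}\le\sqrt{z(1-z^2)} .
\]
Squaring gives $(1-z^2)q(z)\ge1$ with $q(z)=4z^3+8z^2-3z-3$. However, $q<0$ on $[0,0.65]$. For $z=1-\epsilon$ with $0<\epsilon\le0.35$ we have
\[
(1-z^2)q(z)\le(2-\epsilon)\,\epsilon(6-18\epsilon)<1 .
\]
This contradiction shows that $D>0$ everywhere.

\emph{Step 4: the interval $[1,R]$.}
Here $c<0$ and $2s^2\le1.95$. Thus \eqref{eq:system} gives $g'\le-2rg/(r^2+1.95)$, and so
\begin{equation}\label{eq:gupper}
g\le\frac{3.953}{r^2+1.95},\qquad g(R)\le1.126 .
\end{equation}
The upper bound is convex in $r$. The trapezoidal rule gives $t\ge1.3878-0.3083>1.079$, and hence $s^2\ge0.777$ on $[1,R]$.

As long as $g\ge1$, the factor in \eqref{eq:Pi} is below $2.98$. Then $\Pi\ge0.986+2.98s^2$, and
\[
g\ge\frac{0.986+2.98s^2}{r^2+2s^2}\ge\frac{3.3}{r^2+1.554}>1.05 .
\]
So this bound holds on all of $[1,R]$, where consequently $g>1>a$. The midpoint rule gives $t\le1.4101-0.2925<1.118$. Thus $s(R)^2\le0.809$ and
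\[
\Pi(R)-2s(R)^2=R^2g(R)+2s(R)^2(g(R)-1)\le1.97 .
\]
Finally, \eqref{eq:mu}, \eqref{eq:data} and \eqref{eq:gupper} yield
\[
2.28\le R^4\mu(R)\le2.4+0.975\int_1^R4r\Big[\frac{3.953^2}{(r^2+1.95)^2}-1\Big]\d r<2.96 .
\]
Division by $R$ gives the bounds on $P$.
\end{proof}

\subsection{Bounds in the tail}

\begin{lemma}\label{lem:decay}
For $r\ge R$ we have $a\le1.2\,r^{-2}$ and $g\le2.34\,r^{-2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, $T:=\tan(F_0/2)\ge0.55\,r(1+r)>1$. Hence
\[
\frac2{r^2a}=\frac{T+T^{-1}}r\ge0.55(1+r)+\frac1{0.55\,r^2(1+r)} .
\]
For $r\ge2.1$ the first term exceeds $5/3$. The sum is convex. At $r=3/2$ its value exceeds $1.698$ and its slope lies in $(-0.011,0)$. So it exceeds $5/3$ for all $r\ge R$, which proves the first bound.

For $r\ge R$ the function $\Pi-2s^2$ decreases by \eqref{eq:Pi}. Thus $r^2g\le1.97+2s^2(1-g)$. If $r^2g>1.97$, it follows that
\[
r^2g\le1.97+2.88\,r^{-2}(1-1.97\,r^{-2})<2.34 .\qedhere
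\]
\end{proof}

\section{Estimates on level surfaces}

\noindent In this section $u\in\mc X$ is any map of nonzero degree, and we use the notation of Section \ref{sec:prelim}.

\subsection{A sharp inequality for the core}
Let $\bar r(\tau)$ be the radius at which $\pi-F_0=\tau$.

\begin{proposition}\label{prop:core}
We have
\begin{equation}\label{eq:core}
E(u;\{f>t\})\ge E(U;B_R)-4\pi P\log\frac{\varrho(t)}R .
\end{equation}
If equality holds, then $\varrho=\bar r$ on $[t,\pi)$. Moreover, $p=g(\bar r(f))$ and $\zeta=0$ almost everywhere on $\{f>t,\ p>0\}$.
\end{proposition}

\begin{proof}
Fix $\tau\in(t,\pi)$ and evaluate $s,a,g,D,\mu$ at $r=\bar r(\tau)$, so that $s=\sin\tau$. Set
\[
\alpha=\frac{(1+a^2)(g^2-a^2)}{g^2},\qquad h=\frac{3+2a^2+g^2}g,\qquad\nu=\frac{g^2-1}g .
\]
By Proposition \ref{prop:profile}, the numbers $\alpha$, $\nu$ and $D$ are positive. A direct calculation and \eqref{eq:mu} give
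\begin{equation}\label{eq:balance}
(1-\alpha)g^2=a^2D,\qquad\alpha g^2+\nu ga^2=\mu,\qquad r\mu'=-4\alpha g^2 .
\end{equation}

On $\Sigma_\tau$ write $p=g\mathsf p$ and $j=a^2\mathsf j$. If $j>0$, then \eqref{eq:pw} and the inequality $x\ge1+\log x$ yield
\begin{align*}
W-\alpha p^2
&\ge a^2\,\mathsf p\mathsf j\Big[D\,\frac{\mathsf p}{\mathsf j}+\frac2{\mathsf p}+2g^2\mathsf p+a^2\frac{\mathsf j}{\mathsf p}\Big]\\
&\ge a^2\,\mathsf p\mathsf j\big[3+2a^2+g^2+(g^2-1)\log(\mathsf p\mathsf j)\big].
\end{align*}
For every $\omega>0$ we have $x\log x\ge x(1-\log\omega)-1/\omega$. Therefore
\begin{equation}\label{eq:lin}
W\ge\alpha p^2+(h+\nu-\nu\log\omega)_+\,pj-\frac{\nu ga^2}\omega .
\end{equation}
We may take the positive part because $W\ge p^2\ge\alpha p^2$. The same remark covers the case $j=0$.

We choose $\omega=g\,m(\tau)/r^2$, which equals $1$ for the Skyrmion. Divide \eqref{eq:lin} by $4\pi p$ and integrate over $\Sigma_\tau$. By \eqref{eq:slice},
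\begin{equation}\label{eq:elevel}
e(\tau)\ge\alpha r^2g\,\frac{(\varrho/r)^4}\omega+s^2(h-\nu\log\omega).
\end{equation}
For the Skyrmion all these steps are equalities, and its slice energy is $e_0=\alpha r^2g+s^2h$.

We now regard everything as a function of $r\in(0,R)$, so that $|\d\tau|=g\,\d r$. By \eqref{eq:coarea},
\[
\varrho^3\ge3\int_0^r\omega(r')r'^2\,\d r' .
\]
In particular $r^2(\log\omega)_+$ is integrable. So is $r^2(\log\omega)_-$, by \eqref{eq:elevel}, because $\nu a^2$ is bounded below and $e$ is integrable. Put
\[
L(r)=\int_0^r r'^2\log\omega(r')\,\d r' .
\]
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\log\frac\varrho r\ge\frac{L}{r^3} .
\end{equation}
Apply $x\ge1+\log x$ to the first term of \eqref{eq:elevel}, and use \eqref{eq:jensen} and \eqref{eq:balance}. This gives
\[
g(e-e_0)\ge\frac{4\alpha g^2}rL-(\alpha g^2+\nu ga^2)L'=-(\mu L)' .
\]
We integrate over $(0,R)$. By \eqref{eq:jensen} at $r=R$,
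\[
\int_t^\pi(e-e_0)\,\d\tau\ge-\mu(R)L(R)\ge-P\log\frac{\varrho(t)}R ,
\]
and \eqref{eq:core} follows from \eqref{eq:coarea}.

Suppose that equality holds. Equality in \eqref{eq:jensen} makes $\omega$ constant and gives $\varrho=\omega^{1/3}r$. Equality in the step following \eqref{eq:jensen} gives $(\varrho/r)^4=\omega$. Hence $\omega=1$ and $\varrho=r$. Equality in \eqref{eq:lin} then forces $\mathsf p=\mathsf j=1$ and $\zeta=0$.
\end{proof}

\subsection{A non-sharp inequality for the tail}

\begin{proposition}\label{prop:tail}
We have
\[
\frac1{4\pi}E(u;\{f\le t\})\ge t^2\varrho(t)+\frac{35}8S(t)+\Big(0.443-\frac{0.5}{\varrho(t)}\Big)_+ .
\]
\end{proposition}

\begin{proof}
For $\sigma\ge0$ and $0\le\vartheta\le\pi/2$ we claim that
\begin{align}
W+\sigma^2&\ge2\sigma p+(6-\tfrac52\sigma)pj,\label{eq:tail1}\\
W+\sigma^2&\ge2\sigma p\cos\vartheta+(4+2\sin\vartheta)pj.\label{eq:tail2}
\end{align}
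The second inequality follows from $W\ge p^2+j^2+4pj$. For the first, \eqref{eq:pw} gives
\[
W+\sigma^2-2\sigma p\ge2j\big(|p-\sigma|+1+p^2\big).
\]
It remains to show that $2(|p-\sigma|+1+p^2)-(6-\frac52\sigma)p\ge0$. This expression is affine in $\sigma$ on $[0,p]$ and increasing for $\sigma\ge p$. It equals $2(p-1)^2$ at $\sigma=0$ and $\frac12(3p-2)^2$ at $\sigma=p$. The claim follows.

Let $0<\tau<t$ and choose $\sigma=\tau/\varrho(\tau)$. We divide by $4\pi p$, integrate over $\Sigma_\tau$ and use \eqref{eq:slice}. If $\sigma\le0.65$, then \eqref{eq:tail1} gives
\[
e+\sigma^2m\ge2\tau\varrho+(6-\tfrac52\sigma)\sin^2\tau .
\]
If $\sigma\ge0.65$, then \eqref{eq:tail2} with the best $\vartheta$ gives
\[
e+\sigma^2m\ge2\sqrt{\tau^2\varrho^2+\sin^4\tau}+4\sin^2\tau\ge2\tau\varrho+\tfrac{35}8\sin^2\tau .
\]
The last step is equivalent to $\sin^2\tau/(\tau\varrho)\ge96/247$. It holds because $\sin^2\tau\ge0.64\,\tau^2$ for $\tau\le t$.

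By \eqref{eq:coarea} we have $\sigma^2m\le-\tau^2\varrho'$ almost everywhere. Thus, in both cases,
\[
e\ge(\tau^2\varrho)'+\max\Big\{\frac{35}8,\ 6-\frac{5\tau}{2\varrho(\tau)}\Big\}\sin^2\tau .
\]
The singular part of the derivative of $\tau^2\varrho$ is nonpositive. Moreover, $\tau^2\varrho\to0$ as $\tau\to0$ because $f\in L^6$. So the first term integrates to at least $t^2\varrho(t)$.

Since $\varrho(\tau)\ge\varrho(t)$ and $t>1$, the integral of the second term exceeds $\frac{35}8S(t)$ by at least the positive part of
\[
\int_0^1\Big(\frac{13}8-\frac{5\tau}{2\varrho(t)}\Big)\sin^2\tau\,\d\tau\ge0.443-\frac{0.5}{\varrho(t)} .\qedhere
\]
\end{proof}

\section{Analysis of the exterior problem}

\noindent Let $\Omega=\{|x|>R\}$. The next result requires no assumption on the degree.

\begin{proposition}\label{prop:ext}
Let $u\in\mc X$ agree with $U$ on $\partial B_R$. Then
\[
E(u;\Omega)-E(U;\Omega)\ge\frac1{10}\int_\Omega\big|\nabla|u-U|\big|^2 .
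\]
\end{proposition}

\begin{proof}
\emph{Step 1: expansion.}
Put $v=u-U$. Then $v$ belongs to the closure of $C_c^\infty(\Omega)$ in $\dot H^1$, and $2U\cdot v=-|v|^2$. We denote derivatives by subscripts, sum over repeated indices, and set $M_{ik}=U_i\wedge U_k$. The Euler--Lagrange equation for $U$ reads
\[
-\partial_i\big[(1+|\nabla U|^2)U_i-(U_i\cdot U_k)U_k\big]=\Lambda U,\qquad
\Lambda=g^2+2a^2+4a^2g^2+2a^4 .
\]
Expand $E(U+v;\Omega)$ and discard the nonnegative term $\sum_{i<k}|u_i\wedge u_k-M_{ik}|^2$. The terms linear in $\nabla v$ integrate to $2\int\Lambda U\cdot v=-\int\Lambda|v|^2$. Hence
\begin{align*}
E(u;\Omega)-E(U;\Omega)&\ge\int_\Omega|\nabla v|^2-\Lambda|v|^2+\langle M_{ik},v_i\wedge v_k\rangle\\
&=\int_\Omega|\nabla v|^2-\Lambda|v|^2-\langle C_k,v\wedge v_k\rangle,
\end{align*}
where $C_k=\partial_iM_{ik}$. The integrations by parts are justified by density, since the coefficients decay by Lemma \ref{lem:decay} and the formulas in Step 2.

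Write $\langle C_k,v\wedge v_k\rangle=\iota_vC_k\cdot v_k$. The vector $\iota_vC_k$ is orthogonal to $v$ and has length at most $|C_k||v|$. Completing the square gives
\begin{equation}\label{eq:diamag}
E(u;\Omega)-E(U;\Omega)\ge\int_\Omega\big|\nabla|v|\big|^2-\mc V|v|^2,\qquad
\mc V=\Lambda+\frac14\sum_k|C_k|^2 .
\end{equation}

\emph{Step 2: the potential.}
At a given point choose an orthonormal frame $(x/r,e_1,e_2)$. Set $N=(-s,cx/r)$ and $E_\beta=(0,e_\beta)$ for $\beta=1,2$. In this frame
\begin{gather*}
U_r=gN,\qquad U_\beta=aE_\beta,\qquad U_{rr}=g'N-g^2U,\qquad U_{r\beta}=a'E_\beta,\\
U_{\beta\beta'}=\delta_{\beta\beta'}\Big(\frac{g-ac}rN-a^2U\Big).
\end{gather*}
Using \eqref{eq:system} we obtain $C_r=-2a^2g\,U\wedge N$ and $C_\beta=w\wedge E_\beta$, where
\[
w=-a(g^2+a^2)U+\frac{c(g^2+a^2)-2ag}{r(1+2a^2)}N .
\]
It follows that
\[
\mc V\le g^2+2a^2+4a^2g^2+2a^4+a^4g^2+\frac12a^2(g^2+a^2)^2+\frac{(g+a)^4}{2r^2}.
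\]
With $y=R^2/r^2\in(0,1)$, Lemma \ref{lem:decay} gives
\[
r^4\mc V\le8.36+14.7y^2+20.7y^3+7.7y^4 .
\]
The maxima of $y(1-y)$, $y^2(1-y)$ and $y^3(1-y)$ are $\frac14$, $\frac4{27}$ and $\frac{27}{256}$. Hence
\begin{equation}\label{eq:V}
(1-y)\,r^4\mc V\le8.36(1-y)+7.6y\le8.36 .
\end{equation}

\emph{Step 3: Hardy's inequality.}
The function $\psi=1-R^2/r^2$ is positive on $(R,\infty)$ and satisfies $-\psi''=6R^2r^{-4}$. For $\varphi\in C_c^\infty(R,\infty)$ this implies
\[
\int\varphi'^2r^2\,\d r=\int(r\varphi)'^2\,\d r\ge\int\frac{6R^2}{r^4(1-y)}\varphi^2r^2\,\d r .
\]
We apply this along rays and extend it to $|v|$ by density. Since $8.36<\frac9{10}\cdot6R^2$, the claim follows from \eqref{eq:diamag} and \eqref{eq:V}.
\end{proof}

\begin{lemma}\label{lem:trial}
With $\theta=t^2$ we have
\[
\frac1{4\pi}E(U;\Omega)\le Q(\theta):=2.579\,\theta+0.499\,\theta^2-0.134\,\theta^3 .
\]
\end{lemma}

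\begin{proof}
By Proposition \ref{prop:ext} we may compare $U$ on $\Omega$ with the co-rotational map for which $f=t\varphi(R/r)$, where $\varphi(z)=\frac54z^2-\frac14z^5$. Its energy, divided by $4\pi$, equals
\[
R\int_0^1\Big(\theta\varphi'^2+\frac{2\sin^2f}{z^2}\Big)\d z+\frac1R\int_0^1\big(2\theta z^2\varphi'^2\sin^2f+\sin^4f\big)\,\d z .
\]
For $f^2\le5/4$, Taylor's theorem gives $\sin^2f\le f^2-\frac5{18}f^4$, and hence $\sin^4f\le f^4-0.45f^6$. It remains to insert the polynomial integrals
\begin{gather*}
\int_0^1\Big(\varphi'^2+\frac{2\varphi^2}{z^2}\Big)=\frac{33}{16},\qquad
\int_0^1\frac{\varphi^4}{z^2}>0.1938,\qquad
\int_0^1z^2\varphi^2\varphi'^2<0.3237,\\
\int_0^1z^2\varphi^4\varphi'^2>0.2178,\qquad
\int_0^1\varphi^4<0.1435,\qquad
\int_0^1\varphi^6>0.1034 .\qedhere
\end{gather*}
\end{proof}

\section{Minimality of the Skyrmion}

\subsection{Maps that agree with the Skyrmion on a sphere}

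\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $\tilde u\in\mc X$ equal $u$ on $B_R$ and $U$ on $\Omega$. We distinguish two cases.

Suppose first that $\deg\tilde u=0$. The part of the degree of $U$ carried by $\Omega$ is $\eta=2S(t)/\pi$, and $\eta>0.21$ by Proposition \ref{prop:profile}. So $u$ carries degree $-\eta$ in $B_R$ and $1+\eta$ in $\Omega$. From $W\ge6|b|$ we obtain
\[
E(u)\ge12\pi^2(1+2\eta)>1.42\cdot12\pi^2 .
\]
On the other hand, inverse stereographic projection is co-rotational of degree one. Its quadratic and quartic energies are $12\pi^2$ and $6\pi^2$. Optimizing its scale gives $E(U)\le\sqrt2\cdot12\pi^2<E(u)$.

Suppose now that $\deg\tilde u\ne0$. We apply Proposition \ref{prop:core} to $\tilde u$. Since $\{f>t\}\subset B_R$, we have $\varrho(t)\le R$, and therefore $E(u;B_R)\ge E(U;B_R)$. Adding Proposition \ref{prop:ext} gives $E(u)\ge E(U)$.

If equality holds, then $u=U$ on $\Omega$, and \eqref{eq:core} is an equality. The function $\tilde r=\bar r(\max\{f,t\})$ then satisfies $|\nabla\tilde r|\le1$ and equals $R$ on $\partial B_R$. Thus $\tilde r\ge|x|$ in $B_R$. For every $r<R$ the set $\{\tilde r<r\}$ has the same volume as $B_r$. Hence $\tilde r=|x|$ in $B_R$, and $u=(c,s\,n)$ there for some $\S^2$-valued map $n$. The condition $\zeta=0$ says that $\partial_rn=0$. The boundary values now give $n=x/r$.
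\end{proof}

\subsection{Arbitrary maps}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Write $\varrho=\varrho(t)$ and $\theta=t^2\in[1.164,1.25]$. Propositions \ref{prop:core} and \ref{prop:tail} and Lemma \ref{lem:trial} give
\begin{equation}\label{eq:final}
\frac{E(U)-E(u)}{4\pi}\le Q(\theta)-\frac{35}8S(t)-\Theta,
\end{equation}
where
\[
\Theta=\theta\varrho-P\log\frac\varrho R+\Big(0.443-\frac{0.5}\varrho\Big)_+ .
\]
We claim that
\begin{equation}\label{eq:Theta}
\Theta\ge1.396+1.72(\theta-1.164).
\end{equation}
If $\varrho\le R$, then $P\ge\theta R$ implies $\Theta\ge\theta R$, and \eqref{eq:Theta} follows. If $\varrho\ge R$, then
\[
\Theta\ge\min_{x\ge R}\Big[\theta x-2.37\log\frac xR+0.443-\frac{0.5}x\Big].
\]
The minimum is concave in $\theta$, and it is attained at the larger root of $\theta x^2-2.37x+0.5=0$. It exceeds $1.396$ for $\theta=1.164$ and $1.544$ for $\theta=1.25$. This proves \eqref{eq:Theta}.

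On the same interval we have $Q'<3.2$ and
\[
\frac{35}8\,\frac{\d S(t)}{\d\theta}=\frac{35}8\,\frac{\sin^2t}{2t}>1.51 .
\]
After inserting \eqref{eq:Theta}, the right-hand side of \eqref{eq:final} is therefore decreasing in $\theta$. At $\theta=1.164$ it is less than
\[
3.467-1.449-1.396=0.622 .
\]
Thus $E(U)-E(u)<4\pi\cdot0.622<8$. The last assertion follows because $8<0.07\cdot12\pi^2\le0.07\,E(U)$.
\end{proof}

\begin{remark}
Proposition \ref{prop:core} is an equality for the Skyrmion, so the error in Theorem \ref{thm:all} comes entirely from the tail. There $g<1$, the coefficient $\nu$ changes sign, and the sharp slicing argument stops. Proposition \ref{prop:tail} is modelled on a tail that decays like $1/r$, while the Skyrmion decays like $1/r^2$. Proposition \ref{prop:ext} is sharp for this decay, but it needs the center and orientation supplied by the boundary values. We have not been able to remove this requirement, and doing so is what separates these results from the full conjecture.
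\end{remark}

\begin{thebibliography}{99}

\bibitem{AdaWer14} C.~Adam and A.~Wereszczy\'nski, Topological energy bounds in generalized Skyrme models, arXiv:1311.2939.

\bibitem{CDSS17} M.~Creek, R.~Donninger, W.~Schlag and S.~Snelson, Linear stability of the Skyrmion, \emph{Int. Math. Res. Not.} (2017); arXiv:1603.03662.

\bibitem{DMSS26} G.~Di Fratta, C.~B.~Muratov, T.~M.~Simon and V.~V.~Slastikov, Uniqueness and radial symmetry of magnetic skyrmions, arXiv:2611.02141.

\bibitem{Dua26} X.~Duan, Symmetry and uniqueness of degree $-1$ minimizers of a chiral magnetic energy, arXiv:2610.39651.

\bibitem{Est86} M.~J.~Esteban, A direct variational approach to Skyrme's model for meson fields, \emph{Comm. Math. Phys.} 105 (1986), 571--591; erratum, 251 (2004), 209--210.

\bibitem{EstLio88} M.~J.~Esteban and P.-L.~Lions, Skyrmions and symmetry, \emph{Asymptotic Anal.} 1 (1988), 187--192.

\bibitem{EstMul92} M.~J.~Esteban and S.~M\"uller, Sobolev maps with integer degree and applications to Skyrme's problem, \emph{Proc. Roy. Soc. London A} 436 (1992), 197--201.

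\bibitem{Fad76} L.~D.~Faddeev, Some comments on the many-dimensional solitons, \emph{Lett. Math. Phys.} 1 (1976), 289--293.

\bibitem{GLZ} A.~Guerra, X.~Lamy and K.~Zemas, Global minimality of the Hopf map in the Faddeev--Skyrme model with large coupling constant, preprint.

\bibitem{Har14} D.~Harland, Topological energy bounds for the Skyrme and Faddeev models with massive pions, arXiv:1311.2403.

\bibitem{HMS98} C.~J.~Houghton, N.~S.~Manton and P.~M.~Sutcliffe, Rational maps, monopoles and Skyrmions, \emph{Nuclear Phys. B} 510 (1998), 507--537.

\bibitem{Jeo26} U.~Jeong, Stable soliton resolution for the corotational Skyrme model, arXiv:2611.05352.

\bibitem{KapLad83} L.~V.~Kapitanski and O.~A.~Ladyzhenskaya, On the Coleman principle for finding stationary points of invariant functionals, \emph{Zap. Nauchn. Sem. LOMI} 127 (1983), 84--102.

\bibitem{Li26} X.~Li, Global minimality and local stability of chiral skyrmions, arXiv:2611.35580.

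\bibitem{LinYan04} F.~Lin and Y.~Yang, Existence of energy minimizers as stable knotted solitons in the Faddeev model, \emph{Comm. Math. Phys.} 249 (2004), 273--303.

\bibitem{MSZ03} J.~Mal\'y, D.~Swanson and W.~P.~Ziemer, The co-area formula for Sobolev mappings, \emph{Trans. Amer. Math. Soc.} 355 (2003), 477--492.

\bibitem{ManSut04} N.~Manton and P.~Sutcliffe, \emph{Topological Solitons}, Cambridge University Press, 2004.

\bibitem{McLTro91} J.~B.~McLeod and W.~C.~Troy, The Skyrme model for nucleons under spherical symmetry, \emph{Proc. Roy. Soc. Edinburgh A} 118 (1991), 271--288.

\bibitem{SivSpe10} J.~Sivaloganathan and S.~J.~Spector, On the symmetry of energy-minimising deformations in nonlinear elasticity II: compressible materials, \emph{Arch. Ration. Mech. Anal.} 196 (2010), 395--431.

\bibitem{SivSpe18} J.~Sivaloganathan and S.~J.~Spector, On the uniqueness of energy minimizers in finite elasticity, \emph{J. Elasticity} 133 (2018), 73--103.

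\bibitem{Sky61} T.~H.~R.~Skyrme, A non-linear field theory, \emph{Proc. Roy. Soc. London A} 260 (1961), 127--138.

\bibitem{Tal76} G.~Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat. Pura Appl.} 110 (1976), 353--372.

\end{thebibliography}

\end{document}
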